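\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\piA}{\pi_0^{\A^1}}

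\begin{document}

\title{Straight-line $\A^1$-homotopies on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balwe and Sawant proved that, for a smooth projective surface birationally ruled over a curve of positive genus, the sheaves of naive and genuine $\A^1$-connected components have the same sections over smooth henselian local schemes of dimension $\leq 1$. We give a short direct proof, valid over an algebraically closed field of any characteristic. Straight-line homotopies define a quotient sheaf of the surface, and one rescaling argument shows that this quotient is $\A^1$-invariant. The proof needs no prior computation of either sheaf and no analysis of infinitely near points.
\end{abstract}

\maketitle

\setlength{\parskip}{2pt plus2pt minus1pt}

\section{Introduction}

Two morphisms $U \to X$ of schemes over a field $k$ can be $\A^1$-homotopic in two senses. They may be joined by a chain of morphisms $U \times \A^1 \to X$, or they may merely become equal in the $\A^1$-homotopy category of Morel and Voevodsky \cite{MV}. When $U$ is smooth and henselian local, the first, \emph{naive}, relation is recorded by the sheaf $\sS(X)$ of $\A^1$-chain connected components. The second, \emph{genuine}, relation is recorded by the sheaf $\piA(X)$ of $\A^1$-connected components.

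For proper $X$, Asok and Morel \cite[Theorem 2.4.3]{AM} showed that the two relations coincide when $U$ is the spectrum of a finitely generated separable extension of $k$. Balwe, Hogadi and Sawant \cite[Section 4]{BHS} showed that they can differ for other $U$. The purpose of this note is to give a simple proof of the following theorem, which in characteristic $0$ is the main result of Balwe and Sawant in \cite{BS-naive}.

\begin{introtheorem}
\label{theorem main}
Let $X$ be a smooth projective surface over an algebraically closed field $k$, and suppose that $X$ is birationally ruled over a curve of positive genus. If $U$ is an essentially smooth henselian local $k$-scheme with $\dim U \leq 1$, then the canonical map
\[
\sS(X)(U) \to \piA(X)(U)
\]
is bijective.
\end{introtheorem}

Essential smoothness is implicit in \cite[Theorem 1]{BS-naive}, since sheaves are evaluated there only on essentially smooth schemes. We do not consider the results of that paper concerning $U$ of dimension $\geq 2$.

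The proof in \cite{BS-naive}, the only earlier one known to us, computes $\sS(X)(U)$ and compares the answer with a description of $\piA(X) = \sS(\sS(X))$, which is the subject of the long article \cite{BS-ruled}. That description uses the recursively defined $n$-ghost homotopies. Both computations first treat a special class of surfaces, the nodal blowups, and then reach a general $X$ by an induction on infinitely near points.

We use none of these results, and we treat all $X$ at once. We write down an equivalence relation in terms of straight-line homotopies and prove that the resulting quotient sheaf of $X$ is $\A^1$-invariant. The theorem then follows from the universal property of $\piA$.

The idea is as follows. Let $R$ be a discrete valuation ring with uniformizer $\varpi$. In a coordinate along the ruling, a homotopy in the quotient sheaf is given by a function on an \'etale cover of $\A^1_R$. Write this function as $r + \varpi^n v$, where $r$ is its initial value and $v$ is nonzero modulo $\varpi$. If the reduction of $v$ does not descend to the affine line, then the gluing condition says that the line $T \mapsto r + \varpi^n T$ lifts to $X$ after a faithfully flat base change. If the reduction does descend, then it is a nonconstant polynomial, and $v$ itself provides such a base change along the closed fibre. In both cases the line lifts to $X$, and it passes through the two ends of the homotopy.

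Several ingredients come from earlier work. Bounding $\piA(X)$ by an auxiliary $\A^1$-invariant sheaf is the method of \cite[Section 6]{AM} and \cite{BHS}. Our gluing condition is a variant of the ghost homotopies of \cite[Definition 3.2]{BHS}, and our way of comparing morphisms is analogous to the pointwise comparison in \cite[Notation 3.4]{BHS}. Following Balwe and Sawant, we fix a morphism to the base curve and test whether a homotopy lifts by pulling back the ideal of the blowup; linear homotopies are tested in this way in \cite[Section 4]{BS-naive}. The substitution $r + \varpi^n v$ is a dilatation, familiar from the theory of N\'eron models \cite[Section 3.2]{BLR}. What we add is the choice of equivalence relation and the dichotomy just described.

Section \ref{section components} fixes conventions and states the two formal properties of $\piA$ that we need. The equivalence relation is introduced in Section \ref{section ruled}. Section \ref{section rescaling} contains the rescaling argument, and Theorem \ref{theorem main} is deduced in Section \ref{section proof}.

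\section{Conventions on \texorpdfstring{$\A^1$}{A1}-connected components}
\label{section components}

Throughout, $k$ is an algebraically closed field and all morphisms are over $k$. A \emph{sheaf} is a Nisnevich sheaf of sets on the category $Sm/k$ of smooth separated $k$-schemes of finite type. A sheaf $\sG$ is \emph{$\A^1$-invariant} if $\sG(Y) \to \sG(Y \times \A^1)$ is bijective for all $Y \in Sm/k$.

A scheme is \emph{essentially smooth} if it is a cofiltered limit $U = \varprojlim U_\alpha$ of objects of $Sm/k$ along affine \'etale morphisms. One then puts $\sG(U) = \varinjlim \sG(U_\alpha)$. If $U$ is also henselian local, every epimorphism of sheaves is surjective on sections over $U$. If moreover $\dim U \leq 1$, then $U$, being regular, is the spectrum of a field or of a henselian discrete valuation ring.

\begin{definition}
Let $X \in Sm/k$. For a $k$-scheme $Y$, \emph{$\A^1$-chain homotopy} is the equivalence relation on $X(Y)$ generated by $h(0) \sim h(1)$ for $h \in X(Y \times \A^1)$, where $h(i)$ is the restriction of $h$ to $Y \times \{i\}$. We write $\sS(X)$ for the sheafification of $Y \mapsto X(Y)/{\sim}$. We write $\piA(X)$ for the sheafification of $Y \mapsto \Hom_{\sH(k)}(Y,X)$, where $\sH(k)$ is the $\A^1$-homotopy category.
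\end{definition}

There are canonical morphisms $X \to \sS(X) \to \piA(X)$. We use only the following two facts from $\A^1$-homotopy theory. They hold for every $X \in Sm/k$.
\begin{enumerate}[label=(H\arabic*)]
\item \label{H1} The morphism $X \to \piA(X)$ is an epimorphism of sheaves \cite[\S 2, Corollary 3.22]{MV}.
\item \label{H2} Every morphism from $X$ to an $\A^1$-invariant sheaf factors through $X \to \piA(X)$ \cite[Lemma 2.8]{BHS}.
\end{enumerate}

\section{Straight lines on ruled surfaces}
\label{section ruled}

From now on, $X$ is as in Theorem \ref{theorem main}. By the classification of minimal ruled surfaces \cite[Chapters 11 and 12]{Badescu}, there are morphisms
\[
X \xrightarrow{\ \theta\ } E \xrightarrow{\ q\ } C, \qquad p := q \circ \theta,
\]
where $C$ is a smooth projective curve of positive genus, $E$ is the projectivization of a vector bundle of rank $2$ on $C$, and $\theta$ is a composite of blowups of closed points. In particular, each reduced closed fibre of $p$ is a connected union of copies of $\PP^1_k$.

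Being projective and birational, $\theta$ is the blowup of a single coherent ideal $\sI \subset \sO_E$ \cite[II, Theorem 7.17]{Hartshorne}. Dividing $\sI$ by its divisorial part does not change the blowup, so we may assume that the zero set $Z$ of $\sI$ is finite.

\begin{notation}
\label{notation setup}
For each $c \in q(Z)$, fix once and for all a trivialization of $E$ over $\sO_{C,c}$, with affine coordinate $y$, such that the point $y = \infty$ of the fibre over $c$ belongs to $Z$.
\begin{enumerate}[label=$(\alph*)$]
\item A \emph{test ring} is a $k$-algebra $R$ which is a field or a henselian discrete valuation ring.
\item A morphism $\gamma\colon \Spec R \to C$, with $R$ a test ring, is \emph{critical} if it sends the closed point into $q(Z)$ and the generic point to the generic point of $C$. In this case $R$ is not a field. We write $\varpi$ for a uniformizer, $\kappa$ for the residue field, and $V_\kappa$ for the closed fibre of an $R$-scheme $V$.
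\item For critical $\gamma$, the fixed trivialization identifies $E \times_C \Spec R$ with $\PP^1_R$. Let $\infty_\kappa$ be the point $y = \infty$ of $\PP^1_\kappa$. A \emph{lift} of a morphism $g\colon V \to \PP^1_R$ is a factorization of $V \to \PP^1_R \to E$ through $\theta$. We write $\sI\sO_V$ for the ideal generated by $\sI$ on $V$.
\end{enumerate}
\end{notation}

The next lemma is standard. Part $(c)$ is essentially the observation that opens \cite[Section 3]{BS-ruled}.

\begin{lemma}
\label{lemma lifting}
Let $\gamma\colon \Spec R \to C$ be critical, let $V$ and $V'$ be flat noetherian $R$-schemes, and let $g\colon V \to \PP^1_R$ and $v\colon V' \to V$ be $R$-morphisms.
\begin{enumerate}[label=$(\alph*)$]
\item The morphism $g$ has at most one lift. It has one if and only if $\sI\sO_V$ is invertible.
\item Suppose that every point of $V_\kappa$ is the image of a point at which $v$ is flat. If $g \circ v$ lifts, then $g$ lifts.
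\item If $g$ lifts, then $g^{-1}(\infty_\kappa)$ is a union of irreducible components of $V_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma$ is critical, the preimage of $Z$ in $V$ lies in $V_\kappa$. Hence $\sI\sO_V$ contains a power of $\varpi$, which is a nonzerodivisor on $V$.

$(a)$ As $\theta$ is an isomorphism outside $Z$, two lifts agree on the schematically dense open subscheme $V \setminus V_\kappa$, and so are equal. If $\sI\sO_V$ is invertible, the universal property of the blowup gives a lift. Conversely, if a lift exists, then $\sI\sO_V$ is locally principal because $\sI\sO_X$ is. It contains a nonzerodivisor, so it is invertible.

$(b)$ By $(a)$, it suffices to show that $\sI\sO_{V,x}$ is free of rank $1$ for each $x \in V_\kappa$. Choose $x'$ over $x$ at which $v$ is flat. Then $\sO_{V,x} \to \sO_{V',x'}$ is faithfully flat, and $\sI\sO_{V,x} \otimes \sO_{V',x'} = \sI\sO_{V',x'}$ is free of rank $1$ by $(a)$. The claim follows by descent.

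$(c)$ By $(a)$, the preimage of $Z$ is the support of an effective Cartier divisor, and it lies in $V_\kappa$. By Krull's principal ideal theorem, it is a union of irreducible components of $V_\kappa$. Since $Z$ is finite, $g^{-1}(\infty_\kappa)$ is open and closed in this preimage.
\end{proof}

Let $\gamma$ be critical and let $t$ be one of the coordinates $y$ and $1/y$. For $r,s \in R$, consider the line
\[
\ell_{r,s}\colon \A^1_R = \Spec R[T] \to \Spec R[t] \subset \PP^1_R, \qquad t \mapsto r + sT.
\]
The \emph{segment} from $r_0$ to $r_1$ is $\ell_{r_0,\, r_1 - r_0}$. If $r_0, r_1 \in r + sR$, this segment factors through $\ell_{r,s}$. Therefore:
\begin{equation}
\label{eqn subsegment}
\text{if $\ell_{r,s}$ lifts, then so does the segment between any two elements of $r + sR$.}
\end{equation}

\begin{definition}
\label{definition relation}
Let $R$ be a test ring and let $a,b \in X(R)$. We write $a \approx b$ if $p \circ a = p \circ b$ and, in case this morphism is critical, the following two conditions hold.
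\begin{enumerate}[label=(\roman*)]
\item Either both or neither of the sections of $\PP^1_R$ induced by $a$ and $b$ pass through $\infty_\kappa$. We put $t = 1/y$ if both do and $t = y$ if neither does, so that $t(a), t(b) \in R$.
\item In this coordinate, the segment from $t(a)$ to $t(b)$ lifts.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma relation}
The relation $\approx$ is an equivalence relation on $X(R)$. If $a \approx b$, then $a$ and $b$ are $\A^1$-chain homotopic.
\end{lemma}

\begin{proof}
We may restrict to the points of $X(R)$ lying over a fixed $\gamma \in C(R)$.

Suppose that $\gamma$ is critical. Reflexivity and symmetry are clear. Let $a \approx b$ and $b \approx b'$. Both relations use the same coordinate $t$. One of $t(a) - t(b)$ and $t(b') - t(b)$ divides the other; call it $s$. Then $\ell_{t(b),s}$ lifts and $t(a), t(b') \in t(b) + sR$, so $a \approx b'$ by \eqref{eqn subsegment}. Moreover, by the uniqueness of lifts, the lifted segment in (ii) is a homotopy from $a$ to $b$.

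If $\gamma$ is not critical, all points over $\gamma$ are related, and we must show that they are all $\A^1$-chain homotopic. First note that any two elements of $\PP^1(R)$ are $\A^1$-chain homotopic. Indeed, as $R$ is local, each lies in one of the two standard affine lines, and both lines contain the point $1$. If the image of $\gamma$ avoids $q(Z)$, then $X \times_C \Spec R \simeq \PP^1_R$ and we are done. Otherwise $\gamma$ factors through a closed point $c$ of $C$. Since $R$ is a domain, every point over $\gamma$ then factors through a component $\PP^1_k$ of the reduced fibre over $c$. We conclude because this fibre is connected and its components meet in $k$-points.
\end{proof}

\begin{definition}
\label{definition global relation}
Let $Y$ be any $k$-scheme and let $f, f' \in X(Y)$. We write $f \equiv f'$ if $f \circ \tau \approx f' \circ \tau$ for every test ring $R$ and every $\tau\colon \Spec R \to Y$.
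\end{definition}

This is an equivalence relation on $X(Y)$, and by construction it is preserved by pullback along every morphism $Y' \to Y$.

\section{The rescaling argument}
\label{section rescaling}

This section is devoted to the following proposition, which contains the geometry of the proof.

\begin{proposition}
\label{proposition key}
Let $R$ be a test ring, let $W \to \A^1_R$ be a surjective \'etale morphism of finite type, and let $\pr_1, \pr_2$ be the projections from $W' := W \times_{\A^1_R} W$ to $W$. Let $f\colon W \to X$ satisfy $f \circ \pr_1 \equiv f \circ \pr_2$. Then $f \circ w_0 \approx f \circ w_1$ for any two sections $w_0, w_1$ of $W \to \Spec R$.
\end{proposition}

\begin{proof}
Put $a = f \circ w_0$ and $b = f \circ w_1$.

\medskip
\noindent\textbf{Step 1: the base curve.}
The scheme $W'$ is reduced. Testing the hypothesis on the residue fields of its generic points gives $p \circ f \circ \pr_1 = p \circ f \circ \pr_2$. By \'etale descent, $p \circ f$ comes from a morphism $\A^1_R \to C$. As $C$ has positive genus, this morphism is constant over the fraction field of $R$, so it factors through some $\gamma\colon \Spec R \to C$. In particular $p \circ a = p \circ b = \gamma$, and we are done unless $\gamma$ is critical.

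Assume that $\gamma$ is critical. Then $f$ is the lift of an $R$-morphism $g\colon W \to \PP^1_R$. For a generic point $\xi$ of $W'_\kappa$, let $R_\xi$ be the henselization of $\sO_{W',\xi}$. Since $W'$ is smooth over $R$, this is a henselian discrete valuation ring with uniformizer $\varpi$. It is faithfully flat over $R$, and $\Spec R_\xi \to C$ is again critical. By hypothesis, the points $a_\xi, b_\xi \in X(R_\xi)$ induced by $f \circ \pr_1$ and $f \circ \pr_2$ satisfy
\begin{equation}
\label{eqn gluing}
a_\xi \approx b_\xi.
\end{equation}

\medskip
\noindent\textbf{Step 2: the coordinate.}
Any two generic points of $W_\kappa$ lie over the generic point of $\A^1_\kappa$, so they are the two projections of some generic point $\xi$ of $W'_\kappa$. By condition (i) for \eqref{eqn gluing}, $g$ sends both or neither of them to $\infty_\kappa$. Lemma \ref{lemma lifting}$(c)$ now shows that $g^{-1}(\infty_\kappa)$ is either empty or all of $W_\kappa$. Hence $(a,b)$ satisfies (i), with the same coordinate $t$ as every pair $(a_\xi, b_\xi)$.

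The open subscheme $g^{-1}(\Spec R[t])$ contains $W_\kappa$, and therefore contains the images of $w_0$ and $w_1$. Replace $W$ by this open subscheme. This changes neither the \'etale surjection $W_\kappa \to \A^1_\kappa$ nor the relations \eqref{eqn gluing}, which are all that we still need from the hypotheses. Now $g^*t$ is a regular function on $W$.

\medskip
\noindent\textbf{Step 3: rescaling.}
It remains to prove (ii). Put $r = t(a)$. If $t(b) = r$, then $a = b$ by the uniqueness of lifts. Otherwise there is a largest $n \geq 0$ such that $\varpi^n$ divides $g^*t - r$ in $\sO(W)$, because any such power divides $t(b) - r \neq 0$. Write
\[
g^*t = r + \varpi^n v, \qquad v \in \sO(W).
\]
Then $w_0^*v = 0$. The restriction $\bar v$ of $v$ to $W_\kappa$ is nonzero, since $n$ is maximal and, by flatness, the kernel of $\sO(W) \to \sO(W_\kappa)$ is $\varpi\sO(W)$.

Put $\ell = \ell_{r,\varpi^n}$ and regard $v$ as a morphism $W \to \A^1_R$, so that $g = \ell \circ v$. Both $t(a)$ and $t(b)$ lie in $r + \varpi^n R$. By \eqref{eqn subsegment}, it therefore suffices to show that $\ell$ lifts.

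\medskip
\noindent\textbf{Case A:} $\pr_1^*\bar v \neq \pr_2^*\bar v$.
Since $W'_\kappa$ is reduced, these functions differ at some generic point $\xi$. Let $v_i \in R_\xi$ be the image of $\pr_i^*v$. Then $v_2 - v_1$ is a unit, so the $R$-morphism
\[
\lambda\colon \A^1_{R_\xi} \to \A^1_R, \qquad T \mapsto v_1 + (v_2 - v_1)T,
\]
is faithfully flat. We have $t(a_\xi) = r + \varpi^n v_1$ and $t(b_\xi) = r + \varpi^n v_2$. Thus $\ell \circ \lambda$ induces the same morphism to $E$ as the segment from $t(a_\xi)$ to $t(b_\xi)$, and this segment lifts by \eqref{eqn gluing}. By Lemma \ref{lemma lifting}$(b)$, $\ell$ lifts.

\medskip
\noindent\textbf{Case B:} $\pr_1^*\bar v = \pr_2^*\bar v$.
By \'etale descent, $\bar v$ is the pullback of a polynomial $\phi \in \kappa[T]$. This polynomial is nonzero because $\bar v \neq 0$, and it has a root because $w_0^*v = 0$. So $\phi$ is nonconstant, and the composite
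\[
\bar v\colon W_\kappa \longrightarrow \A^1_\kappa \xrightarrow{\ \phi\ } \A^1_\kappa
\]
is flat and surjective. A morphism between flat $R$-schemes of finite type is flat at every point at which it is flat on the fibre \cite[Th\'eor\`eme 11.3.10]{EGA}. Hence $v$ is flat at every point of $W_\kappa$. Since $\ell \circ v = g$ lifts, Lemma \ref{lemma lifting}$(b)$ again shows that $\ell$ lifts.
\end{proof}

\section{Proof of the main theorem}
\label{section proof}

Let $\sF$ be the sheafification of the presheaf $Y \mapsto X(Y)/{\equiv}$ on $Sm/k$. It comes with an epimorphism $X \to \sF$. A test ring $R$ is henselian local, so every morphism $\Spec R \to Y$ factors through any given Nisnevich cover of $Y$. The presheaf is therefore separated. Consequently, for $Y \in Sm/k$ and $f, f' \in X(Y)$,
\begin{equation}
\label{eqn separated}
f \text{ and } f' \text{ have the same image in } \sF(Y) \iff f \equiv f'.
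\end{equation}

\begin{proposition}
\label{proposition invariant}
The sheaf $\sF$ is $\A^1$-invariant.
\end{proposition}

\begin{proof}
Let $Y \in Sm/k$ and $h \in \sF(Y \times \A^1)$. We first show that $h(0) = h(1)$. Choose a Nisnevich cover $V \to Y \times \A^1$ such that $h|_V$ is the image of some $f \in X(V)$. By \eqref{eqn separated}, we have $f \circ \pr_1 \equiv f \circ \pr_2$ on $V \times_{Y \times \A^1} V$. Choose also a Nisnevich cover $Y' \to Y$ over which the $0$- and $1$-sections of $Y \times \A^1$ factor through morphisms $s_0, s_1\colon Y' \to V$.

Given a test ring $R$ and $\tau\colon \Spec R \to Y'$, apply Proposition \ref{proposition key} to $W = V \times_Y \Spec R$, the pullback of $f$ to $W$, and the sections $w_i = (s_i \circ \tau, \mathrm{id})$. We obtain $f \circ s_0 \circ \tau \approx f \circ s_1 \circ \tau$. Thus $f \circ s_0 \equiv f \circ s_1$. So $h(0)$ and $h(1)$ agree on $Y'$, and hence on $Y$.

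We finish with the usual multiplication trick (compare the proof of \cite[Theorem 2.13]{BHS}). Apply what we have just proved, with $Y \times \A^1$ in place of $Y$, to the pullback of $h$ along
\[
Y \times \A^1 \times \A^1 \to Y \times \A^1, \qquad (x,T,T') \mapsto (x,TT').
\]
This shows that $h$ is the pullback of $h(0) \in \sF(Y)$. Hence $\sF(Y) \to \sF(Y \times \A^1)$ is surjective. It is injective because the projection has a section.
\end{proof}

\subsection*{Proof of Theorem \ref{theorem main}}
Write $U = \Spec R = \varprojlim U_\alpha$, and recall that $R$ is a test ring. By \ref{H1}, the map $X(U) \to \piA(X)(U)$ is surjective, so $\sS(X)(U) \to \piA(X)(U)$ is surjective too.

For injectivity, take two elements of $\sS(X)(U)$ with the same image in $\piA(X)(U)$, and represent them by $a, b \in X(U)$. By Proposition \ref{proposition invariant} and \ref{H2}, the morphism $X \to \sF$ factors through $\piA(X)$. So $a$ and $b$ have the same image in $\sF(U) = \varinjlim \sF(U_\alpha)$. For a suitable $\alpha$, they therefore come from $a_\alpha, b_\alpha \in X(U_\alpha)$ with the same image in $\sF(U_\alpha)$, and $a_\alpha \equiv b_\alpha$ by \eqref{eqn separated}. Testing on $\Spec R \to U_\alpha$ gives $a \approx b$. By Lemma \ref{lemma relation}, $a$ and $b$ are $\A^1$-chain homotopic, so they define the same element of $\sS(X)(U)$. \qed

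\begin{remark}
The proof identifies both sets in Theorem \ref{theorem main} with $X(R)/{\approx}$. In particular, two genuinely $\A^1$-homotopic points over a critical morphism are joined by a single straight-line homotopy.

For example, let $\sI$ be the ideal of one point and let $\gamma$ be critical. In the coordinate $t = 1/y$, the ideal $\sI$ pulls back to $(\varpi^e, t)$ for some $e \geq 1$. Suppose that the valuations of $t(a)$ and $t(b)$ lie strictly between $0$ and $e$. Then the ideal
\[
\bigl(\varpi^e,\ t(a) + (t(b) - t(a))T\bigr) \subset R[T]
\]
is invertible exactly when $t(b)/t(a) \in 1 + \varpi R$. This recovers the criterion of \cite[Proposition 4.10]{BS-naive} for discrete valuation rings.
\end{remark}

\end{document}
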